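# Resolving the mass scales of the Homogeneous Sine-Gordon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The thermodynamic Bethe ansatz equations of the simply-laced Homogeneous Sine-Gordon models are analysed without assumptions on the shape of their solutions. At level $k$, the effective central charge is shown to equal that of a set of free complex bosons, one for each positive root and with exactly the classical mass of that root, up to an error $O(\log k/k)$. The bound is uniform in the system size and in all mass and resonance parameters. Finite-size effects therefore resolve the mass scales of all the roots, whether or not they are well separated. The $1/k$ correction is found explicitly. At every finite level the staircase pattern is proved, with power-law error bounds and explicit, strictly positive step heights.

This article sharpens the results of Dorey and Miramontes [1, 2] on the unstable particles of the Homogeneous sine-Gordon (HSG) models. The thermodynamic Bethe ansatz (TBA) equations are taken as the starting point, and all the results are theorems about them.

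## 1. Introduction

An unstable particle is absent from the asymptotic states of a quantum field theory, but it still contributes to the thermodynamics. In an integrable theory this contribution can be followed exactly. Al.B. Zamolodchikov's TBA [3] uses the S-matrix of the stable particles to compute the ground state energy $-\pi c(r)/6R$ on a circle of circumference $R$, where $r=MR$ and $M$ is a mass scale. One can then ask which particles are visible in the effective central charge $c(r)$.

The HSG models [4] are integrable perturbations of the level-$k$ $G$-parafermions, and are a natural place to ask. Semiclassically they have a tower of particles for each positive root of the Lie algebra $g$ [5]. Only the towers of the simple roots are stable, and only these enter the S-matrix [6].

Castro-Alvaredo, Fring, Korff and Miramontes [7] derived the TBA equations. For $SU(3)$ they also took the limit $k\to\infty$ formally, by replacing the kernels with delta functions, and found free bosons when the resonance parameter is zero or infinite. Dorey and Miramontes [1, 2] then argued that for general $g$ the function $c(r)$ is a staircase whose steps match the classical mass scales. A decoupling rule for the plateaux was proposed by Castro-Alvaredo, Dreissig and Fring [8].

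The staircase analysis has two limitations. It rests on assumptions about the pseudoenergies, supported by numerical checks. It also sees only the orders of magnitude of widely separated scales. For $e_8$, at most 33 scales can be separated [1], although there are 120 positive roots.

Here the first limitation is removed at every level, and the second at large level. The main tool is a form of the TBA equations which preserves inequalities, so that approximate solutions give rigorous bounds on $c(r)$.

## 2. The models and their mass scales

Let $g$ be simple and simply-laced, with rank $n$, Coxeter number $h$, incidence matrix $I$, simple roots $\alpha_i$ of square 2, and fundamental weights $\lambda_i$. Let $k\ge2$, set $\eta=\pi/k$, and let $A$ be the incidence matrix of $a_{k-1}$. The stable particle $(i,a)$, with $a=1,\dots,k-1$, has mass $Mm_i\mu_a$. As in [2], we normalise
$$\mu_a=\sin(a\eta)/\sin\eta .$$
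There is also a real resonance parameter $\sigma_i$ for each node. The classical mass scale of a positive root $\beta=\sum\beta_i\alpha_i$ is given by
$$m_\beta^2=(\lambda_+\cdot\beta)(\lambda_-\cdot\beta),\qquad \lambda_\pm=\sum_i m_ie^{\pm\sigma_i}\lambda_i . \tag{2.1}$$

Shifting the rapidity at node $i$ by $\sigma_i$ moves the resonance parameters into the energy terms. The TBA equations of [7, 2] become
$$\epsilon=\nu+(A-I)\Psi L,\qquad L=\Lambda(\epsilon),\qquad \Lambda(x)=\log(1+e^{-x}), \tag{2.2}$$
$$\nu^i_a=\mu_aE_i,\qquad E_i(\theta)=m_ir\cosh(\theta-\sigma_i)\equiv p_ie^\theta+q_ie^{-\theta}.$$
Here $A$ acts on $a$, $I$ acts on $i$, and $\Psi$ is the convolution operator with Fourier multiplier $(2\cosh\eta t-A)^{-1}$. Solutions are required to have bounded $L$, and
$$c(r)=\frac3{\pi^2}\sum_{i,a}\int d\theta\,\nu^i_aL^i_a .$$

Write $E_\beta=\sum\beta_iE_i$, and likewise for $p$, $q$ and the $n$-tuples $X,Y,Z$ used below. Since $4p_\beta q_\beta=m_\beta^2r^2$,
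$$E_\beta(\theta)=m_\beta r\cosh(\theta-\sigma_\beta),\qquad e^{2\sigma_\beta}=q_\beta/p_\beta . \tag{2.3}$$
This identity is how the masses (2.1) will arise. A free complex boson has the scaling function
$$c_B(x)=\frac6{\pi^2}\int d\theta\;x\cosh\theta\;\ell(x\cosh\theta),\qquad \ell(x)=-\log(1-e^{-x}).$$

**Result 1.** *There is a constant $C$, depending only on $g$, such that for all $k\ge2$, $r>0$, $m_i>0$ and real $\sigma_i$,*
$$\Big|\,c(r)-\sum_{\beta>0}c_B(m_\beta r)\Big|\le C\,\frac{\log k}{k}. \tag{2.4}$$

As $r\to0$ the left-hand side tends to $nh(h+1)/(k+h)$, so the rate is optimal apart from the logarithm. For generic parameters, (2.4) allows every $m_\beta$ to be read off from $c(r)$ with error $O(\log k/k)$, as shown in section 5.4. Table 1 compares the number of scales obtained in this way with the number that can be separated.

| $g$ | $a_n$ | $d_n$ | $e_6$ | $e_7$ | $e_8$ |
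|---|---|---|---|---|---|
| Separable scales [1] | $n(n+1)/2$ | $n(n+1)/2-1$ | 19 | 26 | 33 |
| Masses resolved by (2.4) | $n(n+1)/2$ | $n(n-1)$ | 36 | 63 | 120 |

*Table 1: Numbers of mass scales visible in $c(r)$.*

**Result 2.** *Let $T$ be the operator with Fourier multiplier $t\tanh(\pi t/2)$. At fixed $r$, $m_i$ and $\sigma_i$,*
$$c(r)=\sum_{\beta>0}c_B(m_\beta r)+\frac6{\pi k}\sum_{\beta,\gamma>0}(\beta\cdot\gamma)\int d\theta\,\frac{E_\beta}{e^{E_\beta}-1}\;T\ell(E_\gamma)+O(k^{-2}). \tag{2.5}$$

For a connected set $S$ of nodes of the Dynkin diagram, let $m_S$ be the mass (2.1) of the root $\sum_{i\in S}\alpha_i$.

**Result 3.** *Fix $k\ge2$ and $0<\kappa<\min(1,k/h)$. There is a decomposition $c(r)=\sum_SW_S(r)$ over non-empty connected sets of nodes, with*
$$|W_S-\Delta_S|\le C(m_Sr)^{\kappa}\ \text{ if } m_Sr\le1,\qquad |W_S|\le C(m_Sr)^{-\kappa}\ \text{ if } m_Sr\ge1. \tag{2.6}$$
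*The constant $C$ depends only on $g$, $k$ and $\kappa$. The heights $\Delta_S$ are given in the appendix, and are strictly positive.*

In particular, if $\Omega>1$ and no $m_\beta r$ lies between $1/\Omega$ and $\Omega$, then
$$c(r)=\sum_{m_Sr<1}\Delta_S+O(\Omega^{-\kappa}).$$
A root $\beta$ with support $S$ has $m_S\le m_\beta\le6m_S$. So there is a step at every classical scale and at no other, as predicted in [1, 2].

## 3. Comparing solutions of the TBA equations

Let $*$ denote ordinary convolution, and put $s(\theta)=k/(4\pi\cosh\frac{k\theta}2)$. Its Fourier transform is $1/(2\cosh\eta t)$, so $2s$ is an even probability density with variance $\eta^2$. For bounded functions, $u=\Psi L$ is equivalent to $u=s*(Au+L)$. Hence (2.2) is equivalent to $u=\mathcal Tu$, where
$$\mathcal Tv=s*\big[Av+\Lambda\big(\nu+(A-I)v\big)\big]=s*\log\big(e^{Av}+e^{Iv-\nu}\big), \tag{3.1}$$
and functions are applied componentwise. This is an integral form of the T-system (see [9]). It makes sense for any $\nu\ge0$. Setting $\nu^i=+\infty$ deletes the node $i$.

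The second form of (3.1) shows that $\mathcal T$ is increasing in $v$ and decreasing in $\nu$. Let $\xi$ be the Perron-Frobenius eigenvector of $I$, with $\min\xi_i=1$, and put $\omega^i_a=\xi_i\mu_a$. Then $A\omega=2\cos(\eta)\,\omega$ and $I\omega=2\cos(\pi/h)\,\omega$. For constant $t\ge0$ it follows that
$$\mathcal T(v+t\omega)\le\mathcal Tv+\vartheta t\omega,\qquad \vartheta=\max\big(\cos\tfrac\pi k,\cos\tfrac\pi h\big)<1 .$$
So $\mathcal T$ is a contraction in the norm $\sup|v|/\omega$, and there is a unique solution $u$. (Existence and uniqueness for such systems are due to Hilfiker and Runkel [10].) By iteration, $\mathcal Tv\le v$ implies $u\le v$, and $\mathcal Tv\ge v$ implies $u\ge v$.

In particular, $u$ lies between zero and the constant solution for $\nu=0$. At fixed $k$, therefore, $L\le Ce^{-\nu}$. Since $\int d\theta\,\nu^i_ae^{-\nu^i_a}\le2$ for the energy terms of (2.2), $c(r)$ is bounded at fixed $k$, uniformly in the other parameters.

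### 3.1 Bounds on the scaling function

Write $c=\frac3{\pi^2}(P[L]+\bar P[L])$, where
$$P[L]=\sum_{i,a}\mu_ap_i\int d\theta\,e^\theta L^i_a ,$$
and $\bar P$ has $q_ie^{-\theta}$ in place of $p_ie^\theta$. Every statement about $P$ has a counterpart for $\bar P$, obtained from $\theta\to-\theta$.

On the eigenvector of $A$ with eigenvalue $2\cos d\eta$, the kernel of $\Psi$ is
$$\frac{\sinh(k-d)\theta}{2\eta\sin(d\eta)\,\sinh k\theta},\qquad d=1,\dots,k-1. \tag{3.2}$$
Taking $d=1$, dominated convergence gives
$$P[L]=2\eta\sin\eta\,\lim_{\theta\to\infty}e^\theta\sum_{i,a}\mu_ap_i(\Psi L)^i_a(\theta)$$
whenever $L$ is bounded and $e^{|\theta|}L$ is integrable. Inequalities for $u$ thus become inequalities for $P$.

Let $\tilde L=\Lambda(\tilde\epsilon)$ be any trial function with these two properties. Let $f$ be bounded, with $s*Af\le f$. Inserting $v=\Psi\tilde L$ and $v=\Psi\tilde L+f$ in (3.1), we obtain
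$$\nu+(A-I)\Psi\tilde L\le\tilde\epsilon\ \Longrightarrow\ P[L]\ge P[\tilde L], \tag{3.3}$$
$$\nu+(A-I)(\Psi\tilde L+f)\ge\tilde\epsilon\ \Longrightarrow\ P[L]\le P[\tilde L]+2\eta\sin\eta\,\limsup_{\theta\to\infty}e^\theta\sum_{i,a}\mu_ap_if^i_a . \tag{3.4}$$

### 3.2 Locality

Staircase arguments rely on the locality of the TBA equations [11, 1]. To make this precise, fix $k$ and $\kappa$ as in Result 3. Suppose two sets of energy terms satisfy
$$|e^{-\nu}-e^{-\check\nu}|\le G(\theta)=G_+e^{\kappa\theta}+G_-e^{-\kappa\theta},\qquad G_\pm\ge0 .$$
Iterate both maps from zero, and let $D_j$ be the modulus of the difference after $j$ steps. The iterates are uniformly bounded, so
$$D_{j+1}\le s*\big[\max(AD_j,ID_j)+CG\big].$$
Now $s*G=G/(2\cos\kappa\eta)$, and $\vartheta<\cos\kappa\eta$ by the choice of $\kappa$. Induction gives $D_j\le C'\omega G$ for all $j$. Therefore
$$|u-\check u|\le CG,\qquad |L-\check L|\le C|e^{-\nu}-e^{-\check\nu}|+Ce^{-\nu}G . \tag{3.5}$$

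## 4. Positive roots from the Q-system

As $k\to\infty$ the kernel $s$ concentrates at the origin, and (3.1) formally becomes the Q-system. It is standard that this is solved by Kirillov-Reshetikhin characters [9]. We need estimates on them which hold uniformly in their arguments. In this section and in sections 5.1 and 5.2, constants depend only on $g$.

Let $Q^i_a$ be $e^{-a\lambda_i}$ times the character of the Kirillov-Reshetikhin module of highest weight $a\lambda_i$, with $Q^i_0=1$. It is a polynomial in $x_j=e^{-\alpha_j}$, with non-negative coefficients and constant term 1. By Weyl invariance of the character, its degree is at most $Ca$, and it is invariant under the simple reflections $\rho_j$ with $j\ne i$. We use two published results.

* Nakajima [12, Theorem 1.1 and its specialisation]: $Q^i_a$ converges as a formal power series to a limit $Q^i_\infty$, and
$$(Q^i_a)^2=Q^i_{a+1}Q^i_{a-1}+x_i^a\prod_j(Q^j_a)^{I_{ij}} .$$
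* Hernandez and Jimbo [13, section 4]: for fixed $i$, the modules form an inductive system under injective linear maps which preserve weights measured from the highest weight. So each coefficient of $Q^i_a$ is non-decreasing in $a$.

Put $x_i=e^{-X_i}$, $U^i_a=\log Q^i_a$ and
$$\hat L_a=2U_a-U_{a+1}-U_{a-1},\qquad \hat\epsilon_a=aX+U_{a+1}+U_{a-1}-IU_a .$$
The Q-system states that $\hat L=\Lambda(\hat\epsilon)$, so $\hat L^i_a$ is divisible by $x_i^a$. Summing twice gives
$$U_a=\sum_{b\ge1}\min(a,b)\,\hat L_b,\qquad U_\infty=\sum_{b\ge1}b\,\hat L_b . \tag{4.1}$$
Thus $Q^i_a=1$ modulo $x_i$, and $Q^i_a=Q^i_\infty$ modulo $x_i^{a+1}$.

### 4.1 The product formula

The positive roots enter through the identity
$$U^i_\infty(X)=\sum_{\beta>0}\beta_i\,\ell(X_\beta). \tag{4.2}$$
It was conjectured by Mukhin and Young [14], and proved by Lee [15] apart from some cases in $e_8$; see also Neguț [16]. For completeness, here is a short derivation for all simply-laced $g$.

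Let $\partial_i=x_i\,\partial/\partial x_i$. Each $\hat L^l_a$ is a function of $\hat\epsilon^l_a$, so
$$\sum_{l,a}\big(\partial_i\hat L^l_a\,\partial_j\hat\epsilon^l_a-\partial_j\hat L^l_a\,\partial_i\hat\epsilon^l_a\big)=0 .$$
By (4.1), $\hat\epsilon_a-aX=(2-I)U_a-\hat L_a$ is a symmetric matrix applied to $\hat L$. It drops out of the sum, leaving $\partial_iU^j_\infty=\partial_jU^i_\infty$. Hence
$$U^i_\infty=\sum_{\gamma\neq0}\gamma_iF_\gamma x^\gamma ,$$
where $F_\gamma$ is independent of $i$, and vanishes unless all $\gamma_j\ge0$.

If $\gamma$ is not a multiple of $\alpha_j$, pick $i\ne j$ with $\gamma_i\neq0$. The part of $U^i_\infty$ of given degree in $x_i$ is a polynomial, equal to the corresponding part of $U^i_a$ for large $a$. It is therefore invariant under $\rho_j$, and so $F_{\rho_j\gamma}=F_\gamma$.

Every non-zero $\gamma\ge0$ has $\gamma\cdot\alpha_j>0$ for some $j$, and then $\rho_j$ lowers its height. By descent, $F_\gamma=0$ unless $\gamma=d\beta$ for a positive root $\beta$ and an integer $d\ge1$. In that case $F_\gamma=F_{d\alpha_j}$ for some $j$.

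Finally, set all variables except $x_j$ to zero. Weyl invariance gives $Q^j_1=1+x_j$, and the Q-system then gives $Q^j_\infty=1/(1-x_j)$. So $F_{d\alpha_j}=1/d^2$, which proves (4.2).

By monotone convergence, (4.1) and (4.2) also hold as identities of functions when all $X_j>0$.

### 4.2 Uniform estimates

Write $X+t$ for the $n$-tuple with entries $X_j+t$. Concavity of $1-e^{-x}$ gives
$$0\le\ell(x)-\ell(tx)\le\log t\qquad(t\ge1). \tag{4.3}$$
We claim that, uniformly in $a\ge1$ and $X>0$,
$$U_a(X)=U_\infty(X+1/a)+O(1). \tag{4.4}$$

The bound on the degree gives $Q_a(X)\le CQ_a(X+1/a)\le CQ_\infty(X+1/a)$, which is one direction.

For the other, put $Y=X+t/a$ and regard the terms of $Q^i_\infty(Y)$ as probability weights for their exponents $\gamma$. By (4.2), the mean of $\gamma_i$ is
$$\sum_\beta\frac{\beta_i^2}{e^{Y_\beta}-1}\le\frac{Ca}t .$$
Fix $t\ge1$ so that this is at most $a/2$. The terms with $\gamma_i\le a$ then carry at least half of the weight, and they are terms of $Q^i_a$. So $Q_a(X)\ge Q_a(Y)\ge\frac12Q_\infty(Y)$, and (4.3) completes the proof of (4.4).

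There are two consequences. First, put $Y=X+1/a$. Equations (4.2)–(4.4) give
$$\hat\epsilon^i_a=aX_i+\sum_{\beta>0}(\alpha_i\cdot\beta)\,\ell(Y_\beta)+O(1).$$
(For $a=1$, note that $U_0=0$ and $U_\infty(X+1)=O(1)$.) The root $\alpha_i$ contributes $2\ell(Y_i)\ge-2\log Y_i$. The other positive roots not orthogonal to $\alpha_i$ form $h-2$ pairs $\{\beta,\beta+\alpha_i\}$. By (4.3), each pair contributes $\ell(Y_\beta+Y_i)-\ell(Y_\beta)\ge-\log(2+aX_i)$. Therefore
$$\hat L^i_a\le e^{-\hat\epsilon^i_a}\le Ca^{-2}(1+aX_i)^he^{-aX_i}. \tag{4.5}$$
With (4.1), this also gives $0\le U_a-U_{a-1}\le C/a$.

Second, call a positive function $X(\theta)$ *admissible* if $|X_i'|\le4X_i$ and $|X_i''|\le4X_i$. For such a function,
$$\Big|\frac{d}{d\theta}U_a(X)\Big|+\Big|\frac{d^2}{d\theta^2}U_a(X)\Big|\le C . \tag{4.6}$$
To see this, average over exponents $\gamma$ with the terms of $Q_a(X)$ as weights. The two derivatives are $-\langle X'_\gamma\rangle$ and $\mathrm{Var}(X'_\gamma)-\langle X''_\gamma\rangle$. Both are bounded, because (4.3) and (4.4) give $\langle e^{X_\gamma/2}\rangle=Q_a(X/2)/Q_a(X)\le C$.

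## 5. Measuring the masses at large level

### 5.1 Trial functions

Let $\bar a=\min(a,k-a)$. Then
$$\tfrac2\pi\bar a\le\mu_a\le\bar a,\qquad \bar a-\mu_a\le\eta^2\bar a^3/6,\qquad \mu_a\ge1 .$$
For admissible $X(\theta)$, define
$$\tilde\epsilon_a=\hat\epsilon_{\bar a}(X)-(\bar a-\mu_a)X,\qquad \tilde L=\Lambda(\tilde\epsilon),\qquad \chi_a=\tilde L_a-\hat L_{\bar a}(X).$$
From (4.5), together with $|\Lambda'(x)|\le e^{-x}$ and $2/\pi>1/2$, we get
$$e^{-\tilde\epsilon^i_a}\le C\bar a^{-2}e^{-\bar aX_i/2},\qquad 0\le\chi^i_a\le C\eta^2e^{-\bar aX_i/2}. \tag{5.1}$$
For every $b$, the coefficients of $\hat L_b$ in $\sum_a\mu_a\hat L_{\bar a}$ and in $2U_\infty$ differ by at most $C\eta^2b^3$. Summing over $b$ with (4.5) and (5.1),
$$\sum_a\mu_a\tilde L^i_a=2U^i_\infty(X)+O\Big(\frac{\eta^2}{\sinh^2(X_i/4)}\Big). \tag{5.2}$$

Next we check how nearly $\tilde L$ solves the TBA equations. Put $V_a=U_{\bar a}(X)$, and define $y$ by
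$$(AV)_a=U_{\bar a+1}+U_{\bar a-1}-y_a .$$
Then $y_a$ vanishes except at the one or two middle values of $a$. There, $0\le y_a\le U_{\bar a+1}-U_{\bar a-1}\le C\eta$. We have
$$(2-A)V=\tilde L-\chi+y,\qquad \tilde\epsilon=\mu X+(A-I)V+y .$$
So the bounded function $w=\Psi\tilde L-V$ satisfies
$$w-s*Aw=(2s*V-V)+s*(\chi-y), \tag{5.3}$$
$$\nu+(A-I)\Psi\tilde L-\tilde\epsilon=\mu\,(E-X)+(A-I)w-y . \tag{5.4}$$

The entries of $(2-A)^{-1}$ are positive and at most $\min(\bar a,\bar b)$. For bounded functions, therefore,
$$w-s*Aw=z\ \Longrightarrow\ \sup_\theta|w_a|\le2\sum_b\min(\bar a,\bar b)\sup_\theta|z_b| . \tag{5.5}$$
By (4.6), $|2s*V-V|\le\frac12\eta^2\sup|V''|\le C\eta^2$. The suprema of the right-hand side of (5.3) thus sum to $O(\eta)$, and $|w_a|\le C\eta\bar a$. We conclude that there is a $C_0\ge1$, the same for all admissible $X$, with
$$\big|\big((A-I)w-y\big)^i_a\big|\le C_0\,\eta\,\mu_a . \tag{5.6}$$

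### 5.2 The uniform bound

The error (5.6) has the form of a shift of $E$ by $O(\eta)$, so it can be absorbed in the choice of $X$. Since $c(r)$ is uniformly bounded at each fixed $k$, we may assume $k\ge2h$.

For the lower bound, take $X=E+C_0\eta$. Then (5.4) and (5.6) show that (3.3) applies.

The opposite shift is not allowed where $E_i$ is small, and here the function $f$ in (3.4) is needed. Define
$$B=\frac{C_0+1}{2\cos\frac\pi{2h}-2\cos\frac\pi h},\qquad \delta=2\big(C_0+1+2B\max_i\xi_i\big)\eta,$$
$$X_i=\eta+\frac{E_i^2}{E_i+\delta},\qquad f^i_a=B\eta\,\xi_i\mu_a\min\Big(1,\frac{\delta}{p_ie^{\theta}}\Big).$$
This $X$ is admissible, as one checks using $|E_i'|\le E_i=E_i''$. Both $\mu_a$ and $\mu_ae^{-\theta}$ satisfy $s*Af\le f$, and hence so does the minimum defining $f$. There are two cases.

* Where $p_ie^\theta\le\delta$, we have $E_i-X_i\ge-\eta$ and
$$((A-I)f)^i_a\ge\big(2\cos\eta-2\cos\tfrac\pi h\big)B\eta\,\xi_i\mu_a\ge(C_0+1)\eta\mu_a .$$
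* Elsewhere $E_i>\delta$, so $E_i-X_i\ge\delta/2-\eta$, while $((A-I)f)^i_a\ge-2B\eta\,\xi_i\mu_a$.

In both cases $\mu(E-X)+(A-I)f\ge C_0\eta\mu$, so (3.4) applies. As $\sum_a\mu_a^2=k/(2\sin^2\eta)$, its last term equals $\pi B\delta\,(\eta/\sin\eta)\sum_i\xi_i$, which is $O(\eta)$.

It remains to evaluate $P[\tilde L]$. Both choices of $X$ satisfy $X_i\ge\eta$ and $|X_i-E_i|\le\delta$. With $x=p_ie^\theta$, the error term of (5.2) contributes at most
$$C\eta^2\int_0^\infty\frac{dx}{\max(\eta,x-\delta)^2}=O(\eta).$$
By (4.2), the main term is $2\sum_\beta\int d\theta\,p_\beta e^\theta\,\ell(X_\beta)$.

Now put $x=p_\beta e^\theta\le E_\beta$, and note that $|X_\beta-E_\beta|\le h\delta$. Since $\ell$ is positive, decreasing and convex,
$$|\ell(X_\beta)-\ell(E_\beta)|\le\begin{cases}\ell(\eta)+\ell(x),&x\le2h\delta,\\ \ell(x-h\delta)-\ell(x),&x>2h\delta.\end{cases}$$
The integral of this over $x$ is at most $2h\delta\,\ell(\eta)+2\int_0^{2h\delta}\ell=O(\eta\log k)$. The upper and lower bounds together give
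$$P[L]=2\sum_{\beta>0}\int d\theta\,p_\beta e^\theta\,\ell(E_\beta)+O(\eta\log k).$$
Adding the corresponding formula for $\bar P$ and using (2.3) proves Result 1.

### 5.3 The first correction

Now fix $r$, $m_i$ and $\sigma_i$, and let constants depend on them. Define the Schwartz functions
$$Z=-(2-I)\,TU_\infty(E),\qquad\text{so that}\qquad Z_\beta=-\sum_{\gamma>0}(\beta\cdot\gamma)\,T\ell(E_\gamma).$$
Take $X=E+\eta Z-\eta^2\tau$, where $\tau$ is a constant with $|\tau|\eta\le1$. For large $k$ this is admissible and $X\ge E/2$. The estimates below are uniform in $\tau$.

Let $V_\infty=U_\infty(X)$, which equals $U_\infty(E)+O(\eta)$ in every Schwartz seminorm. Let $H_a$ have Fourier multiplier
$$\frac{\cosh(\frac\pi2-a\eta)t}{\cosh\frac\pi2t}.$$
Then $H_0=H_k=1$ and $H_{a+1}+H_{a-1}=2\cosh(\eta t)H_a$. So $w^0_a=(H_a-1)V_\infty$ solves
$$w^0-s*Aw^0=2s*V_\infty-V_\infty .$$

Equations (4.5) and (4.6) show that $\hat L_b$ and its second $\theta$-derivative are $O(e^{-\zeta b})$ for some $\zeta>0$. Using (4.1), and decreasing $\zeta$ if necessary,
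$$(V_a-V_\infty)''=O(e^{-\zeta\bar a}),\qquad \chi_a,\ y_a=O(\eta^2e^{-\zeta\bar a}).$$
Subtracting the equation for $w^0$ from (5.3) and applying (5.5) gives $w=w^0+O(\eta^2)$.

By Taylor's theorem, the multiplier of $H_a-1+\bar a\eta T$ is bounded by $\frac12\bar a^2\eta^2t^2$. Therefore $w_a=-\eta\mu_aTU_\infty(E)+O(\eta^2\bar a^2)$, and (5.4) becomes
$$\big|\nu+(A-I)\Psi\tilde L-\tilde\epsilon-\tau\eta^2\mu\big|^i_a\le C_1\eta^2\bar a^2 .$$

To absorb the remainder, put $\tilde\epsilon^\pm=\tilde\epsilon\mp C_1\eta^2\bar a^2$ and $\tilde L^\pm=\Lambda(\tilde\epsilon^\pm)$. Since $\eta\bar a\le\pi/2$, (5.1) gives
$$|\tilde L^\pm-\tilde L|^i_a\le C\eta^2e^{-\bar aX_i/2}.$$
By (5.5), $|(A-I)\Psi(\tilde L^\pm-\tilde L)|\le C_2\eta^2$, with $C_2$ independent of $\tau$.

For $\tau=C_2$, the function $\tilde L^+$ then satisfies the hypothesis of (3.4) with $f=0$. For $\tau=-C_2$, the function $\tilde L^-$ satisfies that of (3.3). By (5.2) and (4.2), the two bounds agree up to $O(\eta^2)$:
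$$c(r)=\frac6{\pi^2}\sum_{\beta>0}\int d\theta\,E_\beta\;\ell(E_\beta+\eta Z_\beta)+O(\eta^2).$$
Expanding with $\ell'(x)=-1/(e^x-1)$ proves Result 2.

### 5.4 Recovering the masses

Fix parameters for which the $N=nh/2$ masses $m_\beta$ are distinct. This is the generic case, since the polynomials (2.1) are distinct. Suppose that $N$ positive numbers $m'_j$ fit the scaling function, in the sense that
$$\Big|c(r)-\sum_jc_B(m'_jr)\Big|\le\varepsilon\quad\text{for all }r>0 .$$
By Result 1, such fits exist with $\varepsilon=C\log k/k$. We claim that if $\varepsilon+\log k/k$ is small, then after reordering,
$$m'_\beta=m_\beta+O(\varepsilon+\log k/k). \tag{5.7}$$

The function $c_B(x)=\frac{12}{\pi^2}\sum_{d\ge1}xK_1(dx)/d$ decreases from 2 to 0. For $z>0$, the Mellin transform of $\sum_jc_B(m'_jr)$ is a fixed positive function of $z$ times $\sum_j(m'_j)^{-z}$. So this sum determines the $m'_j$ up to order. For the same reason, its derivatives with respect to the $m'_j$ are linearly independent when the $m'_j$ are distinct.

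If such sums converge uniformly to $\sum_\beta c_B(m_\beta r)$, no $m'_j$ can tend to $0$ or $\infty$, as one sees by taking $r$ large or small respectively. Hence $m'\to m$ up to order. The inverse function theorem, applied at $N$ suitable values of $r$, now gives (5.7).

## 6. Locating the steps at finite level

We return to fixed $k$. For any set $J$ of nodes, let $c_J(r)$ be the scaling function with the other nodes deleted. Define
$$W_S=\sum_{J\subseteq S}(-1)^{|S\setminus J|}c_J . \tag{6.1}$$
By Möbius inversion, $c=\sum_SW_S$. Since $c_J$ is additive over connected components, $W_S=0$ unless $S$ is connected.

Fix a connected $S$ and put $x=m_Sr$. Shift $\theta$ so that $\sum_{i\in S}p_i=\sum_{i\in S}q_i=x/2$.

First suppose $x\ge1$. There are nodes $i,j\in S$, possibly equal, with $p_i\ge x/2n$ and $q_j\ge x/2n$. Then $e^{-\nu^i}$ and $\nu^ie^{-\nu^i}$ are both at most $G=C(xe^\theta)^{-\kappa}$. By (3.5), deleting $i$ from $J$ changes the integrand of $c_J$ by at most
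$$CG\Big(1+\sum_{l\in J}\sum_a\nu^l_ae^{-\nu^l_a}\Big).$$
The integral of this over $\theta>0$ is $O(x^{-\kappa})$. In (6.1), pair $J$ with $J\setminus\{i\}$ for the integral over $\theta>0$, and with $J\setminus\{j\}$ for the integral over $\theta<0$. This gives the second bound in (2.6).

Now suppose $x\le1$, and let $J\subseteq S$. On $J$ we have $1-e^{-\nu}\le\nu^\kappa\le Cx^\kappa\cosh\kappa\theta$. Let $\epsilon_0,L_0$ be the constant solution on $J$ with $\nu=0$. By (3.5),
$$|L(\theta)-L_0|\le Cx^\kappa\cosh\kappa\theta,\qquad|\epsilon(0)-\epsilon_0|\le Cx^\kappa . \tag{6.2}$$

These bounds control the errors in the usual dilogarithm calculation [3]. The kernel $\mathcal K$ of $(A-I)\Psi$ is an even, symmetric matrix function. By (3.2), it and its derivative are $O(e^{-|\theta|})$. Antisymmetry of $\mathcal K'$ removes the region $\theta'>0$ from the following double integral, and (6.2) evaluates the rest:
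$$\int_0^\infty\! d\theta\,L\cdot(\mathcal K'*L)=\int_0^\infty\!d\theta\int_{-\infty}^0\!d\theta'\,L(\theta)\cdot\mathcal K'(\theta-\theta')L(\theta')=-\tfrac12L_0\cdot\epsilon_0+O(x^\kappa).$$
Also $\nu'=\epsilon'-\mathcal K'*L$ and $\nu-\nu'=O(xe^{-\theta})$. Hence
$$\int_0^\infty d\theta\,\nu\cdot L=\sum_{i,a}\Big[\int_{\epsilon_0}^\infty\Lambda+\tfrac12\epsilon_0\Lambda(\epsilon_0)\Big]^i_a+O(x^\kappa),$$
and the same holds for the integral over $\theta<0$.

The bracket is the Rogers dilogarithm $\mathcal L\big(\mathcal Y/(1+\mathcal Y)\big)$, where $\mathcal Y=e^{-\epsilon_0}$ solves the constant Y-system
$$(\mathcal Y^i_a)^2=\prod_j(1+\mathcal Y^j_a)^{I_{ij}}\Big/\prod_b(1+1/\mathcal Y^i_b)^{A_{ab}} .$$
We use the identity conjectured by Bazhanov, Kirillov and Reshetikhin and proved by Nakanishi [17]. For the positive solution on a connected simply-laced diagram of rank $n'$ and Coxeter number $h'$,
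$$\frac6{\pi^2}\sum_{i,a}\mathcal L\Big(\frac{\mathcal Y^i_a}{1+\mathcal Y^i_a}\Big)=\frac{(k-1)\,n'h'}{k+h'} . \tag{6.3}$$

So $c_J=c^{UV}_J+O(x^\kappa)$, where $c^{UV}_J$ is the sum of (6.3) over the components of $J$. This is the first bound in (2.6), with
$$\Delta_S=\sum_{J\subseteq S}(-1)^{|S\setminus J|}c^{UV}_J .$$
The appendix shows that $\Delta_S>0$, which completes the proof of Result 3.

## 7. Summary and discussion

The TBA equations of the HSG models contain only the stable particles. Nevertheless, at large level their ground state energy is that of one free complex boson for each positive root, uniformly along every flow. The masses are exactly those of (2.1), including the coefficients $\beta_i$ to which well-separated crossovers are insensitive. The first correction couples these bosons in pairs through $\beta\cdot\gamma$, and treats stable and unstable particles alike. At finite level, the staircase of [1, 2] holds for all parameters, with controlled errors.

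Three questions remain open. The first is whether the logarithm in (2.4) can be removed; it is absent at fixed parameters, by (2.5). The second is how the decay widths enter at higher orders in $1/k$. The third is the extension to non simply-laced $g$, whose T-systems are not of the form (3.1).

## A. The heights of the steps

We have $c^{UV}_J=\sum\Delta_{S'}$, summed over connected $S'\subseteq J$. A connected subset of $S$ which contains all the end nodes of $S$ is $S$ itself. By inclusion and exclusion,
$$\Delta_S=\sum_{J\subseteq\,\text{end nodes of }S}(-1)^{|J|}\,c^{UV}_{S\setminus J}.$$
We evaluate this using (6.3).

### A.1 Diagrams of types $a$ and $d$

For a chain of $l\ge1$ nodes,
$$\Delta(a_l)=\frac{2k(k^2-1)}{(k+l-1)(k+l)(k+l+1)}>0 .$$
For $l\ge4$,
$$\frac{\Delta(d_l)}{k(k-1)}=\frac{(k+1)(k+l-4)}{(k+l)(k+l-1)(k+l-2)}-\frac{k-2}{(k+2l-2)(k+2l-4)} .$$
This is positive, because $(k+2l-2)(k+2l-4)\ge(k+l)(k+l-1)$ and
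$$\frac{(k+1)(k+l-4)}{k+l-2}\ge\frac{k(k+1)}{k+2}>k-2 .$$

### A.2 Diagrams of type $e$

With $\phi_j=1/(k+j)$,
$$\Delta(e_6)=k(k-1)\,\phi_5\phi_{12}\,\big[14-120\phi_8-6\phi_6+24\phi_4\big],$$
$$\Delta(e_7)=k(k-1)\,\phi_6\phi_{18}\,\big[32-216\phi_{12}-192\phi_{10}+100\phi_8-66\phi_7+52\phi_5\big],$$
$$\Delta(e_8)=k(k-1)\,\phi_7\phi_{30}\,\big[88-924\phi_{18}-630\phi_{12}+360\phi_{10}-154\phi_8+120\phi_6\big].$$
For $k\ge2$, the three brackets are respectively at least
$$14-120\phi_8,\qquad 32-216\phi_{12}-192\phi_{10},\qquad 88-924\phi_{18}-270\phi_{12}-34\phi_8 .$$
Each of these is positive at $k=2$ and increases with $k$.

### A.3 An $SO(8)_2$ flow

At $k=2$, the heights for $a_1,a_2,a_3,d_4$ are $\frac12,\frac15,\frac1{10},\frac1{10}$. Take the $SO(8)$ example of [1], with central node 2, equal $m_i$, and $(\sigma_1,\dots,\sigma_4)=(100,80,45,0)$. As $r$ increases, the sets $S$ become heavy in the order
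$$\{124,\,1234\},\quad\{24,\,234\},\quad\{123\},\quad\{23\},\quad\{12\},\quad\{1,\,2,\,3,\,4\}.$$
Result 3 gives the plateaux
$$3\to\tfrac{14}5\to\tfrac52\to\tfrac{12}5\to\tfrac{11}5\to2\to0,$$
in agreement with those reported in [1].
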